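\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\tde}{\tilde\delta}
\newcommand{\tDe}{\tilde\Delta}
\newcommand{\tps}{\tilde\psi}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\title{The tail of the transversal fluctuations\\ of longest increasing paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

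\noindent\textbf{Abstract.}
Let $D_N$ be the largest value of $|y-x|$ along a longest up/right path from
the origin to $(N,N)$ through a Poisson process of intensity 1. Johansson
proved that $D_N$ has exponent $2/3$. We determine $\PP[D_N\ge r]$ up to a
constant factor, uniformly for $N^{2/3}\le r\le(1-\epsilon)N$. With
$\alpha=\artanh(r/N)$ and $T=(8N\alpha^3)^{1/4}$, it is of order
$T^{-73/12}\exp(4r-4N\alpha+\frac43T^2-\frac83T)$. We also control the error as
$r$ approaches $N$. As a consequence, the directed geodesic leaves $(-a,a)$
with probability of order
$a^{-73/16}\exp(-\frac{32}3a^3+\frac{32}3a^{3/2}-\frac{16\sqrt2}3a^{3/4})$.

\medskip
\noindent\textbf{Mathematics Subject Classification.}
Primary: 60K35, 60F10. Secondary: 42C05, 82B44.

\section{Introduction and results}

Optimal paths of length $N$ in planar random growth models are expected to
wander a distance $N^{2/3}$ from the straight line. Johansson \cite{Jo1}
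established this exponent for longest increasing paths in a Poisson process.
Here we ask how likely such a path is to reach a given larger distance $r$.

In this model the probability lies between $\exp(-Cr^3/N^2)$ and
$\exp(-cr^3/N^2)$ for $CN^{2/3}\le r\le cN$, by work of Basu, Sidoravicius and
Sly \cite{BSS} and Hammond and Sarkar \cite{HS}. The scaling limit of the path
is the directed geodesic $\Pi$, see \cite{DOV}, \cite{DV}, and Das, Dauvergne
and Vir\'ag \cite{DDV} showed that
$\PP[\max|\Pi|\ge a]=\exp(-\frac{32}3a^3+o(a^3))$. For lattice models, the
leading term of the exponent was found in \cite{AB} for moderate deviations of
the midpoint, and in \cite{ABGS} and \cite{Ag} for large deviations. We know of
two results that go beyond the leading term, both for other events. Bothner and
Liechty \cite{BL} showed that the endpoint of the limiting point-to-line path
has tail asymptotic to $Ct^{-145/32}\exp(-\frac43(t^3-2t^{3/2}+3t^{3/4}))$.
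McKeown and Nakajima \cite{MN} found the second term of the exponent for the
probability that the corner path is the geodesic in exponential last passage
percolation. We will find the tail of the maximal deviation of the whole path
up to a constant factor, on all scales at once.

Put
\begin{equation}\label{par}
\rho=\frac rN,\qquad \alpha=\artanh\rho,\qquad T=(8N\alpha^3)^{1/4}.
\end{equation}
The first two terms can be guessed as follows. A path of length $2N-s$ that
reaches the line $y-x=r$ exists with probability about
$\exp(-4N(\alpha-\rho)+2\alpha s)$. It is maximal only if no path is longer,
which costs about $\exp(-s^3/12N)$. The best choice is $s=\sqrt{8\alpha N}$,
with a gain of $\frac43T^2$. The same competition is responsible for the second
terms in \cite{BL} and \cite{MN}. The two requirements are far from
independent, however, and the remaining terms come from their interaction.

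We turn to the definitions. Take a Poisson process of intensity 1 in
$\mathbb R^2$. Write $u\prec v$ if both coordinates of $v-u$ are positive. A
\emph{path} from $u$ to $v$ is a chain $u\prec\zeta_1\prec\dots\prec\zeta_m\prec v$
of Poisson points, $d(u,v)$ is the largest possible $m$, and a path attaining it
is \emph{maximal}. Let $w_N=(N,N)$, $L=d(0,w_N)$ and $\phi_k=\PP[L\le k]$. The
deviation of a path is the maximum of $|y-x|$ over its points (0 for the empty
path). Let $D_N^+$ and $D_N^-$ be the largest and the smallest deviation of a
maximal path from $0$ to $w_N$. Throughout, $c$, $C$ and the constants in
$O(\cdot)$ and $\asymp$ are absolute.

\begin{theorem}\label{main}
Let
\[
F=F(N,r)=4N(\alpha-\rho)-\frac43T^2+\frac83T+\frac{73}{12}\log T .
\]
For all $N>1$, all $N^{2/3}\le r<N$ and both signs,
\[
\log\PP[D_N^\pm\ge r]=-F+O(1+\alpha^2).
\]
In particular, for $N^{2/3}\le r\le(1-\epsilon)N$ the ratio of
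$\PP[D_N^\pm\ge r]$ to $e^{-F}$ lies between two positive constants that depend
only on $\epsilon$.
\end{theorem}

By \cite{DV}, the image of a maximal path under
$(x,y)\mapsto((x+y)/2N,(y-x)/2N^{2/3})$ converges in law, in the Hausdorff
metric, to the graph of $\Pi:[0,1]\to\mathbb R$. Take $r=2aN^{2/3}$ and let
$N\to\infty$. Then $\alpha\to0$, $4N(\alpha-\rho)\to\frac{32}3a^3$ and
$T\to2\sqrt2\,a^{3/4}$. The limiting bounds are continuous in $a$, so the
portmanteau theorem gives the following.

\begin{corollary}
For $a\ge1$,
\[
\PP\Bigl[\max_{[0,1]}|\Pi|\ge a\Bigr]\asymp
a^{-73/16}\exp\Bigl(-\frac{32}3a^3+\frac{32}3a^{3/2}-\frac{16\sqrt2}3a^{3/4}\Bigr).
\]
\end{corollary}

\begin{remark}
Taking $r=\sqrt2N^\gamma$ recovers the theorem of \cite{Jo1} that the exponent
is $2/3$. The error in Theorem \ref{main} is $O(1+\log^2N)$ for all $r\le N-1$,
and $\log\PP[D^\pm_N\ge r]\sim-4N(\alpha-\rho)$ whenever $r/N^{2/3}\to\infty$
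and $N-r\ge e^{-o(N)}$. We do not prove that the ratio in the theorem converges.
\end{remark}

We will use the following known facts. The process is invariant under
translations and under $(x,y)\mapsto(\lambda x,y/\lambda)$. Hence $d(u,v)$ has
the law of $d_\theta=d(0,(\theta,\theta))$, where $\theta^2$ is the area of the
rectangle with corners $u$ and $v$. By \cite{BDJ},
$(d_\theta-2\theta)/\theta^{1/3}$ converges to the Tracy--Widom law, and
\begin{equation}\label{lower}
\PP[d_\theta\le2\theta-s]\le Ce^{-cs^3/\theta},\qquad\text{so that}\qquad
\EE e^{-\beta d_\theta}\le\exp\bigl(-2\beta\theta+C+C(\beta^3\theta)^{1/2}\bigr),
\end{equation}
for $s,\beta\ge0$. (Lemma 7.1 of \cite{BDJ} covers $s\le c\theta$, and
monotonicity gives the rest.) By \cite{Se}, for $x\ge2$ the quantity
$-\theta^{-1}\log\PP[d_\theta\ge x\theta]$ tends to
$\sup_{\beta\ge0}(2\beta x-4\sinh\beta)$. Since $d_{j\theta}$ dominates a sum
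of $j$ independent copies of $d_\theta$, it follows that
$\PP[d_\theta\ge m]\le e^{4\theta\sinh\beta-2\beta m}$ for all $\theta,m$. For
$\beta'>\beta$ this gives
$(\EE e^{2\beta d_\theta})^j\le\EE e^{2\beta d_{j\theta}}\le C(\beta,\beta')e^{4j\theta\sinh\beta'}$,
and therefore
\begin{equation}\label{upper}
\EE e^{2\beta d_\theta}\le e^{4\theta\sinh\beta},\qquad\beta\ge0.
\end{equation}
The next two estimates, for $\theta\ge C$, are in \cite[Section 2]{HS} and
build on \cite{BSS}. First,
\begin{equation}\label{TF}
\PP[D^+_\theta\ge\lambda\theta^{2/3}]\le Ce^{-c\lambda^3}.
\end{equation}
Second, let $0\le\lambda\le10\theta^{2/3}$, and let $I,J$ be intervals of length
at most $\theta^{2/3}$ within distance $c\lambda^{1/4}\theta^{5/6}$ of 0. Then
\begin{equation}\label{PG}
\PP\Bigl[\sup_{a\in I,\,b\in J}\bigl|d\bigl((-a,a),(\theta-b,\theta+b)\bigr)-2\theta
+(a-b)^2/\theta\bigr|>\lambda\theta^{1/3}\Bigr]\le Ce^{-c\lambda^{3/2}}.
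\end{equation}
We also use the Harris inequality and the Mecke formula, see \cite{LP}.

The proof is a second moment argument for the number of points beyond the line
$y-x=r$ that lie on every maximal path. In Section 2 we write the law of the
lengths to and from a fixed point, given $L\le k$, as a Fredholm determinant.
Its kernel is estimated in Section 3, and this gives the first moment in
Section 4. In Section 5 we reduce the second moment to the first by cutting a
strip out of the plane.

The small parameter in the proof is $\kappa=(\alpha/N\rho^4)^{1/4}$. Until the
last paragraph of Section 5 we assume that $\kappa\le\kappa_0$, where $\kappa_0$
is a small constant, chosen after all the others. With $\Omega=N\rho^3$ we have
\begin{equation}\label{rel}
1\le\frac\alpha\rho\le1+\alpha,\qquad \kappa T\asymp\kappa^4\Omega=\frac\alpha\rho,\qquad
T\asymp\kappa^3\Omega,\qquad T^2\asymp\kappa^2N\alpha\rho^2,\qquad
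\alpha-\rho\ge\frac{\alpha\rho^2}3 .
\end{equation}
In particular $T$, $\Omega$ and $N$ are large.

\section{Proof of a determinant formula}

We use the non-intersecting paths of \cite{PS}, with two families facing each
other as in \cite{AFM}. A different exact formula for a point on a geodesic, in
the exponential model, is due to Liu \cite{Li}.

Fix $k\ge1$ and $z=(x,y)\in(0,N)^2$, and set $h_1=d(0,z)$, $h_2=d(z,w_N)$. Let
$\lambda$ and $\mu$ be the Robinson--Schensted shapes of the points in
$[0,x]\times[0,y]$ and in $[x,N]\times[y,N]$, so that $\lambda_1=h_1$ and
$\mu_1=h_2$. Let $S$ be the shift $e_j\mapsto e_{j+1}$ on $\ell^2(\mathbb Z)$.
Let $Q_-$, $P$, $Q_+$ be the projections onto $j<0$, $0\le j<k$, $j\ge k$, and
let $Q=Q_-+Q_+$. Define
\[
A=e^{xS+(N-y)S^*},\qquad \tilde A=e^{(N-x)S+yS^*},\qquad \Phi=\tilde AA=e^{N(S+S^*)}.
\]
The inverse of $Q\Phi Q$ on the range of $Q$, extended by zero, is the Schur
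complement
\begin{equation}\label{schur}
\cR=\Phi^{-1}-\Phi^{-1}P(P\Phi^{-1}P)^{-1}P\Phi^{-1}.
\end{equation}
The operator $W=e^{-NS^*}Q_-+e^{-NS}Q_+$ is invertible on the range of $Q$ and
commutes with $Q_\pm$. On this range $G=W^*\Phi W$ equals $I+B+B^*$, where
$B=Q_+e^{N(S-S^*)}Q_-$ has entries $J_{k+1+i+j}(2N)$, $i,j\ge0$. The discrete
Bessel kernel formula of \cite{BOO}, \cite{Jo2} says that
$\det(I-B^*B)=\phi_k$. Since $\|B\|\le1$, we get $1-\|B\|^2\ge\phi_k$ and
\begin{equation}\label{Ginv}
\|G^{-1}\|\le2/\phi_k.
\end{equation}
Put $U_\pm=AWQ_\pm$ and $V=G^{-1}W^*\tilde A$, that is,
\begin{gather*}
U_-=e^{xS-yS^*}Q_-,\qquad U_+=e^{(N-y)S^*-(N-x)S}Q_+,\\
V=G^{-1}\bigl(Q_-e^{yS^*-xS}+Q_+e^{(N-x)S-(N-y)S^*}\bigr).
\end{gather*}
As $\cR=WG^{-1}W^*$, the kernels $K_\pm=U_\pm V$ equal $AQ_\pm\cR\tilde A$.

\begin{lemma}\label{det}
Let $|\zeta|=1$, and let $\chi:\mathbb Z\to\mathbb C$ equal $1$ near $-\infty$
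and $\zeta$ near $+\infty$. Then
\[
\EE\Bigl[\prod_{i\ge1}\chi(\lambda_i-i)\,\frac{\chi(k-1+i-\mu_i)}\zeta\Bigm|L\le k\Bigr]
=\det\bigl(I+V(\chi-1)U_-+V(\chi/\zeta-1)U_+\bigr).
\]
\end{lemma}

\begin{proof}
Let $\lambda(t)$ and $\mu(t)$ be the shapes for the point $(x,t)$. These two
processes are independent, and $L=\max_t(\lambda_1(t)+\mu_1(t))$. By the
Robinson--Schensted correspondence, a trajectory of $\lambda(\cdot)$ with final
shape $\nu$ has density $e^{-xN}x^{|\nu|}f^\nu/|\nu|!$ with respect to its jump
times, where $f^\nu$ counts standard tableaux. Note that
$x^{|\nu|}f^\nu/|\nu|!$ is the Lebesgue measure of the set of trajectories that
grow from $\emptyset$ to $\nu$ in time $x$. The same holds for $\mu(N-\cdot)$
with $N-x$ in place of $x$.

Restrict to the event that all the shapes have at most $M$ rows, and place
particles at $\lambda_i-i$ and $k-1+i-\mu_i$ for $i\le M$. This is a bijection
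from pairs of shapes with $\lambda_1+\mu_1\le k$ to sets of $2M$ sites in
$[-M,k+M-1]$. A jump to the left removes a box from $\lambda$ or adds one to
$\mu$, and a jump to the right does the opposite. So, on $L\le k$, the law of
the process is $e^{-N^2}$ times the image of Lebesgue measure on the following
non-colliding trajectories. They start at $(\emptyset,\emptyset)$, jump right for
time $x$, jump left for time $N$ (while $t$ runs from $N$ to $0$), and jump right
for time $N-x$, ending at $(\emptyset,\emptyset)$.

Let $S_M$ be $S$ truncated to the interval, and put $A_M=e^{(N-y)S_M^*}e^{xS_M}$
and $\tilde A_M=e^{(N-x)S_M}e^{yS_M^*}$. By the Karlin--McGregor and
Cauchy--Binet formulas, the conditional expectation under our restriction is
\[
\frac{\det\bigl(Q\tilde A_M\chi A_M(Q_-+Q_+/\zeta)\bigr)}{\det(Q\tilde A_MA_MQ)}
=\det\Bigl(I+\cR_M\tilde A_M\bigl[(\chi-1)A_MQ_-+(\chi/\zeta-1)A_MQ_+\bigr]\Bigr).
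\]
Here $\cR_M$ is given, for large $M$, by (\ref{schur}) with $\tilde A_MA_M$ in
place of $\Phi$. Let $M\to\infty$. Since $P$ has finite rank,
$\cR_M\tilde A_M\to\cR\tilde A$ strongly. The entries of the operator in square
brackets converge and have a summable majorant, so it converges in trace norm.
Hence the determinants converge. Conjugating the limit by $W$ gives the lemma.
\end{proof}

\section{Proof of the estimates for the kernel}

Write $n=2N$, $s=n-k$ and $s_*=\sqrt{8\alpha N}$, so that $\alpha s_*=T^2$. By
(\ref{lower}) we can fix $C_0\ge2$ such that $\phi_k\le Ce^{-3\alpha s}$ for
$s\ge C_0s_*$. Let $\cK$ be the set of $k$ with $s_*/2\le s\le C_0s_*$. In this
section $k\in\cK$, so that $\sqrt{s/n}\asymp\kappa\rho$ and $s^3/n\asymp T^2$.

Identify $e_j$ with $v^j$ on the unit circle with normalized Lebesgue measure
$dm$. Then $\Phi^{-1}$ is multiplication by $w(v)=e^{-N(v+1/v)}$. Let $p_j$ be
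the orthonormal polynomials for $w\,dm$, let $p_j^*(v)=v^jp_j(1/v)$, and let
$\gamma_j=p_j(0)/p_j^*(0)$. We recall from \cite{Si} that $|\gamma_j|<1$ for
$j\ge1$, that $\gamma_j\to0$, that $p_j^*(v)\to e^{Nv}$ uniformly on the circle,
and that
\begin{equation}\label{szego}
(1-\gamma_{j+1}^2)^{1/2}p_{j+1}=vp_j+\gamma_{j+1}p_j^*,\qquad
(1-\gamma_{j+1}^2)^{1/2}p^*_{j+1}=p^*_j+\gamma_{j+1}vp_j .
\end{equation}
Gessel's formula \cite{Ge}, $\phi_j=e^{-N^2}\det(I_{a-b}(n))_{a,b=1}^j$, gives
\begin{equation}\label{gessel}
\frac{\phi_{j+1}}{\phi_j}=I_0(n)\prod_{i=1}^j(1-\gamma_i^2)=\prod_{i>j}(1-\gamma_i^2)^{-1}.
\end{equation}
By Heine's formula $\gamma_j=\det(I_{a-b+1}(n))/\det(I_{a-b}(n))$, which is
positive by the Karlin--McGregor formula. Finally $\gamma_0=1$, and for $j\ge1$
we have the discrete Painlev\'e II equation \cite[Chapter 3]{VA}
\begin{equation}\label{dp}
\cD\gamma_j:=\frac{\gamma_{j+1}+\gamma_{j-1}}{2\gamma_j}-1
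=\frac{j/n}{1-\gamma_j^2}-1=\frac{\gamma_j^2-\sigma/n}{1-\gamma_j^2}.
\end{equation}
Here and in the rest of this section $\sigma=n-j$. Let $j_0=\lfloor n-n^{1/3}\rfloor$.

\begin{lemma}\label{gam}
There is a constant $K$ such that
$(1+Kn/\sigma^3)^{-1}\le\gamma_j\sqrt{n/\sigma}\le1+Kn/\sigma^3$ when $\sigma\ge1$.
For $j\ge j_0$ we have $\gamma_j\le Cn^{-1/3}\exp(-(j-n)n^{-1/3})$.
\end{lemma}

\begin{proof}
We use a maximum principle. If $\gamma_j/b_j$ has an interior maximum larger
than 1, then $b_j<1$ and $\cD\gamma_j\le\cD b_j$ there. The right side of
(\ref{dp}) increases with $\gamma_j$, so this cannot happen if
$\cD b_j\le(b_j^2-\sigma/n)/(1-b_j^2)$ wherever $b_j<1$. In the same way, the
reverse inequality, wherever $b_j>0$, rules out an interior maximum of
$b_j/\gamma_j$ larger than 1.

Take $b=\sqrt{\sigma/n}\,(1+Kn/\sigma^3)$ on $0\le j\le n-1$. It is at least 1 at
both ends. Inside, $\cD b\le C\sigma^{-2}$ with $C$ independent of $K$, and
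$b^2-\sigma/n\ge2K\sigma^{-2}$. This gives the upper bound if $K$ is large.

Next take $b=\sqrt{\sigma/n}/(1+Kn/\sigma^3)$ for $\sigma>0$, and $b=0$ for
$\sigma\le0$. By scaling, $b$ is convex for $\sigma\le c(Kn)^{1/3}+1$, so
$\cD b\ge0$ for $0<\sigma\le c(Kn)^{1/3}$. For larger $\sigma$ we have
$\cD b\ge-C\sigma^{-2}$ and $b^2-\sigma/n\le-cK\sigma^{-2}$, with $c,C$
independent of $K$. This gives the lower bound.

On $j\ge j_0$ the constant $b=Cn^{-1/3}$ is an upper barrier. On
$j\ge n+n^{1/3}$ so is $b=Cn^{-1/3}\exp(-(j-n)n^{-1/3})+\epsilon$ for any
$\epsilon>0$, because $\cD b\le n^{-2/3}\le-\sigma/n$.
\end{proof}

In particular $\gamma_j\le C\kappa\rho$ for $j\ge n-2s$. Put
$\Gamma=\sum_{j>k}\artanh\gamma_j$. Expansions like (\ref{phi}) below are known
from Riemann--Hilbert analysis, see \cite{BDJ}, \cite{LMR}, \cite{BBD}. We
include a proof with the error term that we need.

\begin{lemma}\label{phik}
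We have $\Gamma\le CT$, $2\Gamma=\frac43s^{3/2}n^{-1/2}+O(1+\alpha)$,
$1\le\phi_{k+1}/\phi_k\le e^{C\alpha}$, and
\begin{equation}\label{phi}
\log\phi_k=-\frac{s^3}{6n}-\frac18\log\frac s{n^{1/3}}+O(1+\alpha^2).
\end{equation}
\end{lemma}

\begin{proof}
The first three statements follow by summing the bounds of Lemma \ref{gam} and
using (\ref{gessel}).

For $j\le j_0$ write $\gamma_j=\sqrt{\sigma/n}+\epsilon_j$, so that
$\epsilon_j=O(n^{1/2}\sigma^{-5/2})$. Then $\cD\gamma_j=O(\sigma^{-2})$, by
(\ref{dp}) if $j\ge n/2$ and by the definition of $\cD$ otherwise. Hence the
second differences of $\epsilon_j$ are $O(n^{-1/2}\sigma^{-3/2})$. Comparing
$\epsilon_{j+1}-\epsilon_j$ with its average over the last
$\lfloor\sqrt{n/\sigma}\rfloor$ steps, we see that it is $O(\sigma^{-2})$. Thus,
for $j<j_0$,
\[
q_j:=\gamma_{j+1}/\gamma_j-1=-\frac1{2\sigma}+O(n^{1/2}\sigma^{-5/2}).
\]
Since $2\cD\gamma_j=q_j-q_{j-1}+q_{j-1}^2+O(\sigma^{-3})$, we obtain
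\[
\sum_{i=1}^j\log(1+\cD\gamma_i)=-\frac1{8\sigma}+O(n^{-1}+n^{1/2}\sigma^{-5/2}).
\]
By (\ref{gessel}) and (\ref{dp}),
$\phi_{j+1}/\phi_j=I_0(n)j!\,n^{-j}\prod_{i=1}^j(1+\cD\gamma_i)^{-1}$. Stirling's
formula and $I_0(n)=e^n(2\pi n)^{-1/2}(1+O(1/n))$ now give, for $k\le j<j_0$,
\[
\log\frac{\phi_{j+1}}{\phi_j}=\frac{\sigma^2}{2n}+\frac1{8\sigma}
+O\Bigl(\frac{\sigma^3}{n^2}+\frac\sigma n+\frac{n^{1/2}}{\sigma^{5/2}}\Bigr).
\]
Sum over $j$, and use $\phi_{j_0}\ge c$ and $s^2/n\asymp\alpha$.
\end{proof}

\begin{lemma}\label{circle}
For $v=e^{\ii t}$, $|t|\le\pi$,
\[
p_k^*(v)=\exp\bigl(N\cos t-\Gamma+\varrho(t)+\tfrac\ii2(kt-\Theta(t))\bigr),\qquad
p_k(v)=e^{\ii\Theta(t)}p_k^*(v),
\]
where $\varrho$ is even and $\Theta$ is real and odd. Moreover
$0\le\varrho(t)\le C\kappa rt^2$, $\Theta'(0)\asymp1/\kappa\rho$, and
$\Theta(t)=\Theta'(0)t+O(|t/\kappa\rho|^3)$ for $|t|\le c\kappa\rho$.
\end{lemma}

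\begin{proof}
Write $p_j/p_j^*=e^{\ii\Theta_j(t)}$ with $\Theta_j(0)=0$, and let
$\Theta=\Theta_k$. The argument of $p_k^*$ is as stated because
$p_kp_k^*=v^k|p_k|^2$. By (\ref{szego}), $\Theta_0=0$ and
\[
\Theta_{j+1}=\Psi_{\gamma_{j+1}}(\Theta_j+t),\qquad
\Psi_\gamma(a)=\int_0^a\frac{(1-\gamma^2)\,db}{1+2\gamma\cos b+\gamma^2}.
\]
For $|a|\le1$ we have $|\Psi_\gamma(a)|\le(1-\gamma/2)|a|$ and
$\Psi_\gamma(a)=\frac{1-\gamma}{1+\gamma}a+O(\gamma|a|^3)$. For $j\le j_0$ let
$M_j=C\sqrt{n/\sigma}$, with $C$ so large that $\gamma_i\ge2/M_j$ for
$i\le j$. For $j>j_0$ let $M_j=M_{j_0}+j-j_0$. Induction on $i$ shows that if
$M_j|t|\le1$, then $|\Theta_i|+|t|\le M_j|t|$ for all $i\le j$. Consequently
$|1-e^{\ii(\Theta_j+t)}|\le2M_j|t|$ for all $t$.

Note that $M_k\asymp1/\kappa\rho$. If $M_k|t|\le1$ and $i<k$, the errors
$\epsilon_i=|\Theta_i(t)-\Theta_i'(0)t|$ satisfy
$\epsilon_{i+1}\le(1-\gamma_{i+1}/2)\epsilon_i+C\gamma_{i+1}|M_kt|^3$, so
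$\epsilon_k\le C|M_kt|^3$. Also $\Theta'(0)\le M_k$. In the formula
$\Theta'(0)=\sum_{i=1}^k\prod_{j=i}^k\frac{1-\gamma_j}{1+\gamma_j}$, each of the
last $\lfloor1/\kappa\rho\rfloor$ terms is at least $c$. This proves the claims
about $\Theta$.

Iterating (\ref{szego}) from $k$ to $\infty$ gives the stated modulus, with
\[
\varrho(t)=\sum_{j\ge k}\log\frac{1+\gamma_{j+1}}{|1+\gamma_{j+1}e^{\ii(\Theta_j+t)}|}.
\]
Since $|1+\gamma e^{\ii a}|^2=(1+\gamma)^2-\gamma|1-e^{\ii a}|^2$, Lemma \ref{gam}
gives
$0\le\varrho(t)\le Ct^2\sum_{j\ge k}\gamma_{j+1}M_j^2\le C\sqrt{ns}\,t^2\le C\kappa rt^2$.
\end{proof}

For $|u|>1$ let $c_j(u)=\int(1-v/u)^{-1}p_j(v)w(v)\,dm(v)$, and define $c_j^*$
from $p_j^*$ in the same way.

\begin{lemma}\label{cauchy}
For $|u|>e^\alpha$ we have $c_k^*(u)=(\phi_{k+1}/\phi_k)^{1/2}e^{-N/u+H(u)}$ and
$c_k=-fc_k^*$, where $H$ and $f$ are analytic and real on the real axis,
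$|H|\le C$ and $|f|\le C\kappa$.
\end{lemma}

\begin{proof}
As $j\to\infty$, $c_j^*(u)\to e^{-N/u}$ and $c_j(u)\to0$. Put $f_j=-c_j/c_j^*$.
Inverting (\ref{szego}) and using $\int p_jw\,dm=0$, we get for $j\ge1$
\[
c_j^*=\frac{1+\gamma_{j+1}f_{j+1}}{(1-\gamma_{j+1}^2)^{1/2}}\,c_{j+1}^*,\qquad
f_j=\frac1u\cdot\frac{f_{j+1}+\gamma_{j+1}}{1+\gamma_{j+1}f_{j+1}} .
\]
By downward induction, $c_j^*\ne0$, $|f_j|<1$ and
$|f_j|\le(|f_{j+1}|+\gamma_{j+1})/|u|$. Hence $|f_j|\le C\kappa\rho/\alpha$ for
$j\ge k$. Take $f=f_k$ and $H=\sum_{j>k}\log(1+\gamma_jf_j)$, and use
(\ref{gessel}). By (\ref{rel}), $|H|\le C\Gamma\kappa\rho/\alpha\le C$.
\end{proof}

We can now write $K_-$ as a double integral. The operator
$P(P\Phi^{-1}P)^{-1}P$ has kernel $\Xi(v',v)=\sum_{j<k}p_j(v')\overline{p_j(v)}$,
and $(Q_-q)(u)=\int v(u-v)^{-1}q(v)\,dm(v)$ for $|u|>1$. So, by (\ref{schur}),
$Q_-\cR\Phi$ has kernel
\begin{align*}
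\frac v{u-v}-\int\frac{v'}{u-v'}\Xi(v',v)w(v')\,dm(v')
&=\frac u{u-v}\int\frac{v-v'}{u-v'}\Xi(v',v)w(v')\,dm(v')\\
&=\frac v{u-v}\bigl(c_k^*(u)\overline{p_k^*(v)}-c_k(u)\overline{p_k(v)}\bigr).
\end{align*}
We used $\int\Xi(v',v)w(v')\,dm(v')=1$ and then the Christoffel--Darboux formula.
Now $K_-=A(Q_-\cR\Phi)A^{-1}$. Thus, with $u=Re^{\ii\theta}$, $R>e^\alpha$, and
$v=e^{\ii t}$,
\begin{equation}\label{Kint}
K_-(m-1,m'-1)=\int_{-\pi}^\pi\!\int_{-\pi}^\pi u^{-m}v^{m'}\mathcal M_z(u,v)\frac{d\theta\,dt}{4\pi^2},
\end{equation}
where
\begin{multline*}
\mathcal M_z(u,v)=\Bigl(\frac{\phi_{k+1}}{\phi_k}\Bigr)^{1/2}\frac{e^{xu-y/u+H(u)}}{1-v/u}
\bigl(e^{\ii\Theta(t)/2}+f(u)e^{-\ii\Theta(t)/2}\bigr)\\
\times\exp\bigl((y-x)\cos t-\Gamma+\varrho(t)-\ii kt/2-\ii(x+y-N)\sin t\bigr).
\end{multline*}
The reflection $j\mapsto k-1-j$ shows that $K_+(k-m,k-m')$ is the same integral
with $z$ replaced by $(N-y,N-x)$.

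\section{Proof of the one-point estimates}

In this section $z=(x,y)$ ranges over the part of $(0,N)^2$ where
$r':=y-x\ge r$. Write $z_1=(x_1,y_1)=z$ and $z_2=(x_2,y_2)=(N-y,N-x)$. Given $k$
and integers $m_1,m_2\ge0$ with $m_1+m_2\le k$, put
\begin{gather*}
\delta=r'-r,\qquad\Delta=x+y-N,\qquad\psi=\frac{m_1-m_2}2-\Delta,\qquad\ell=k+1-m_1-m_2,\\
\tde=\delta\sinh^2\alpha,\qquad\tDe=r^{-1/2}\Delta\sinh^2\alpha,\qquad\tps=r^{-1/2}\psi .
\end{gather*}
Inside expectations, $\psi$ and $\ell$ are evaluated at $m_i=h_i$. Note that
\begin{equation}\label{dz}
dz=\tfrac12\sqrt r\,(\sinh\alpha)^{-4}\,d\tde\,d\tDe .
\end{equation}

\begin{lemma}\label{crude}
For all $k\ge0$ and $|\eta|\le\rho$,
\begin{align}
\EE[e^{2\alpha(h_1+h_2)};\,L\le k]&\le\phi_k\,e^{4r-4\tde-\tDe^2},\label{cr1}\\
\EE[e^{2\alpha(h_1+h_2)+4\eta\sqrt r(\tps-\tDe)};\,L\le k]&\le\phi_k\,e^{4r+Cr\eta^2}.\label{cr2}
\end{align}
\end{lemma}

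\begin{proof}
By the Harris inequality, independence and (\ref{upper}), for $\beta_1,\beta_2\ge0$,
\[
\EE[e^{2\beta_1h_1+2\beta_2h_2};\,L\le k]\le
\phi_k\exp\bigl(4\sqrt{x_1y_1}\sinh\beta_1+4\sqrt{x_2y_2}\sinh\beta_2\bigr).
\]
Let $a_i=(x_ie^\alpha+y_ie^{-\alpha})/2$. Then
\[
a_1+a_2=\frac N{\cosh\alpha}-\delta\sinh\alpha,\qquad a_1-a_2=\Delta\cosh\alpha,\qquad
a_i-\sqrt{x_iy_i}\ge\frac{(x_ie^\alpha-y_ie^{-\alpha})^2}{8a_i}.
\]
The two numbers $x_ie^\alpha-y_ie^{-\alpha}$ differ by $2\Delta\sinh\alpha$, and
$a_i\le N/\cosh\alpha$. Taking $\beta_1=\beta_2=\alpha$ gives (\ref{cr1}). For
$\beta_1=\alpha+\eta$ and $\beta_2=\alpha-\eta$, the exponent is at most
$4r\cosh\eta+4\Delta\cosh^2\alpha\sinh\eta$. Since $|\Delta|\cosh^2\alpha\le N$,
this is at most $4r+4\eta\Delta\cosh^2\alpha+Cr\eta^2$, which gives (\ref{cr2}).
\end{proof}

For $k\in\cK$ define
\[
\cP_k=\kappa^{-1}\rho^{-2}r^{-3}\phi_k\,e^{4r-2\alpha k-2\Gamma}.
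\]
Write $s=(1+b/T)s_*$. Lemma \ref{phik} gives
\begin{equation}\label{opt}
\phi_ke^{4r-2\alpha k-2\Gamma}
=T^{6}\exp\Bigl(-F-\frac23\Bigl(2+\frac s{s_*}\Bigr)b^2+O(1+\alpha^2+|b|)\Bigr).
\end{equation}
The factor is $T^6$ because (\ref{phi}) contributes $T^{-1/12}$. The values of
$b$ have spacing $T/s_*\asymp\kappa\rho$. By (\ref{rel}),
$\kappa^{-2}\Omega^{-2}T^6=e^{O(1+\alpha)}$. Hence
\begin{equation}\label{sumP}
\sum_{k\in\cK}\cP_k=\frac\rho r\,e^{-F+O(1+\alpha^2)}.
\end{equation}

Call $(z,m_1,m_2)$ \emph{central} if $\tde+\tDe^2+\tps^2+\alpha(\ell-1)\le C_1T$.
The constant $C_1$ is fixed in the proof of Lemma \ref{first}, using only Lemma
\ref{crude} and (\ref{opt}).

\begin{lemma}\label{local}
If $k\in\cK$ and $(z,m_1,m_2)$ is central, then
\[
\PP[L\le k,\,h_1=m_1,\,h_2=m_2]\le
e^{C(1+\alpha)}\cP_k\,\ell^2e^{2\alpha\ell-\tde}\bigl(e^{-c(\tDe^2+\tps^2)}+\kappa\bigr).
\]
If $\ell=1$ and $\tde,|\tDe|,|\tps|\le1$, the probability is at least
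$e^{-C(1+\alpha)}\cP_k$.
\end{lemma}

\begin{proof}
\emph{The radius.} Since $s/r\asymp\kappa^2\rho$, there is an $\eta\in(0,s/r)$
with $N\cosh\eta-r\sinh\eta=k/2$. Put $\beta=2\alpha-\eta$, $R=e^\beta$, and
\[
b_i=x_iR-y_i/R,\qquad B_i=x_iR+y_i/R-m_i,\qquad E_i=\beta m_i-b_i-r'.
\]
Using $(N-r)e^{2\alpha}=N+r$ we find, with the upper sign for $i=1$,
\begin{align*}
b_i&=r\cosh\eta-N\sinh\eta-\delta\cosh\beta\pm\Delta\sinh\beta,\\
B_i&=\tfrac12(\ell-1)-\delta\sinh\beta\pm\bigl(\Delta(\cosh\beta-1)-\psi\bigr),\\
E_i&=E_0-\tfrac12\beta(\ell-1)+\delta(\cosh\beta-1)\pm\bigl(\beta\psi-\Delta(\sinh\beta-\beta)\bigr).
\end{align*}
Here $E_0=\beta k/2-r\cosh\eta+N\sinh\eta-r=\alpha k-2r+O(s^2/r)$, and
$s^2/r=O(1+\alpha)$. Also $\sinh^2\alpha\le\cosh\beta-1\le2\sinh^2\alpha$,
$\sinh\beta\le2\rho^{-1}\sinh^2\alpha$ and $\sinh\beta-\beta\le C\rho\sinh^2\alpha$.
Centrality and (\ref{rel}) give $\tde+\tDe^2+\tps^2\le\kappa^2\Omega$ and
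$\alpha(\ell-1)\le\kappa^2\Omega$. It follows that
\begin{equation}\label{adm}
b_1,b_2,r'\in[r/2,2r],\qquad E_1,E_2\ge N\alpha\rho^2/2 .
\end{equation}

\emph{The main term of the determinant.} Let $p=m_1-1$ and $p'=k-m_2=p+\ell$. In
Lemma \ref{det} take $\chi=1$ to the left of $p$, $\chi(p)=a$, $\chi=0$ strictly
between $p$ and $p'$, $\chi(p')=\zeta a'$, and $\chi=\zeta$ to the right of $p'$.
The coefficient of $aa'\zeta^0$ is then $\PP[h_1=m_1,h_2=m_2\mid L\le k]$. Write
$X_-=V(\chi-1)U_-$ and $X_+=V(\chi/\zeta-1)U_+$. Let
$\sum\Lambda_{ij}\tau_1^i\tau_2^j$ be the coefficient of $aa'\zeta^0$ in
$\det(I+\tau_1X_-+\tau_2X_+)$. If $\tau_2=0$, every term containing $a'$ has a
positive power of $\zeta$. If $\tau_1=0$, every term containing $a$ has a
negative power. So only $i,j\ge1$ occur. From $\tr X_-\tr X_+-\tr X_-X_+$ we get
\begin{multline}\label{L11}
\Lambda_{11}=K_-(p,p)K_+(p',p')+K_-(p',p')K_+(p,p)\\
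-K_-(p,p')K_+(p',p)-K_-(p',p)K_+(p,p').
\end{multline}

We bound the other terms. For $j<0$, the entry $U_-(i,j)$ is the mean of
$u^{j-i}e^{xu-y/u}$ over $|u|=R$. We have $|e^{xu-y/u}|=e^{b_1\cos\theta}$,
$b_1\ge\rho^{-2}$ and $1-1/R\asymp\rho$. Hence
\[
\|1_{[p,\infty)}U_-\|_1,\quad\rho^{-1/2}\|e_p^*U_-\|,\quad
\ell^{-1}\rho^{-3/2}\|(e_{p'}-e_p)^*U_-\|\ \le\ Ce^{b_1-\beta m_1},
\]
where $\|\cdot\|_1$ is the trace norm. The bound for $e_p^*U_-$ also holds for
$e_{p'}^*U_-$. By reflection the same bounds hold for $U_+$, with
$(-\infty,p']$, $b_2$ and $m_2$. The symbols in $V$ have modulus $e^{r'\cos t}$,
so (\ref{Ginv}) gives
\[
\|V\|,\quad\rho^{-1/2}\|Ve_p\|,\quad\ell^{-1}\rho^{-3/2}\|V(e_{p'}-e_p)\|\ \le\ Ce^{r'}/\phi_k .
\]
With $U=\tau_1U_-+\tau_2U_+/\zeta$, the variables $a,a'$ enter the determinant
through the rank one operators $aVe_pe_p^*U$ and $\zeta a'Ve_{p'}e_{p'}^*U$. The
coefficient of $aa'$ is alternating in the two columns and in the two rows. So it
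is unchanged if $e_{p'}$ is replaced by $e_{p'}-e_p$ in the second operator. Make
this replacement and put $\epsilon_i=e^{-E_i}/\phi_k$. For $|a|=\rho^{-1}$,
$|a'|=\rho^{-3}\ell^{-2}$, $|\zeta|=1$ and $|\tau_i|=1/\epsilon_i$, the trace norm
of the whole perturbation is bounded, and so is the determinant. Cauchy's
estimate gives $|\Lambda_{ij}|\le C\rho^4\ell^2\epsilon_1^i\epsilon_2^j$. The
quantities $\log(1/\phi_k)$, $\Gamma$ and $\log\Omega$ are
$O(T^2)=O(\kappa^2N\alpha\rho^2)$. Thus, by (\ref{adm}),
\begin{equation}\label{rem}
\bigl|\PP[h_1=m_1,h_2=m_2\mid L\le k]-\Lambda_{11}\bigr|
\le\ell^2\rho^4\Omega^{-3}e^{-E_1-E_2-2\Gamma}.
\end{equation}

\emph{The saddle point.} By (\ref{Kint}) and (\ref{L11}), $\Lambda_{11}$ is the
mean over $\theta_1,\theta_2,t_1,t_2\in[-\pi,\pi]$ of
\[
\bigl(1-(u_1u_2)^{-\ell}\bigr)\bigl(1-(v_1v_2)^\ell\bigr)
\prod_{i=1}^2(v_i/u_i)^{m_i}\mathcal M_{z_i}(u_i,v_i).
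\]
Let $Y=1+\sqrt r\,(|\theta_1|+|\theta_2|+|t_1|+|t_2|)$ and
$\omega=\Omega^{-1/2}\le\kappa^2$. Each angle is at most $\rho\omega Y$. The
following hold for all values of the angles, by Lemmas \ref{circle} and
\ref{cauchy} and by Cauchy's estimates for $H$ and $f$ in the variable $\log u$.
\begin{itemize}
\item The factors $e^{H(u_i)}$, $(1-v_i/u_i)^{-1}$ and $1-(u_1u_2)^{-\ell}$ equal
their values at zero angles times $1+O(\omega Y)$.
\item Replacing the sines in the phase by their arguments changes it by
$O(\omega Y^3)$. The result is $\varphi+(1-\ell)(t_1+t_2)/2$, where
$\varphi=B_1\theta_1+B_2\theta_2+\psi(t_1-t_2)$.
\item $(1-(v_1v_2)^\ell)e^{\ii(1-\ell)(t_1+t_2)/2}=-\ii\ell(t_1+t_2)(1+O(\rho\ell\omega Y))$.
\item The product of the two factors containing $\Theta$ is
$e^{\ii(\Theta(t_1)+\Theta(t_2))/2}+c_*+O(\omega Y)$, where $c_*=2f(R)+f(R)^2$.
\end{itemize}
So the integrand is
\[
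\mathcal N\mathcal G\,e^{\ii\varphi}\cdot(-\ii)(t_1+t_2)
\Bigl(e^{\ii(\Theta(t_1)+\Theta(t_2))/2}+c_*+O\bigl(\omega(1+\rho\ell)Y^C\bigr)\Bigr),
\]
where
\begin{gather*}
\mathcal N=\frac{\phi_{k+1}}{\phi_k}\,\frac{\ell(1-R^{-2\ell})}{(1-1/R)^2}\,e^{2H(R)-E_1-E_2-2\Gamma},\\
\mathcal G=\prod_{i=1}^2e^{-b_i(1-\cos\theta_i)-r'(1-\cos t_i)+\varrho(t_i)}\le Ce^{-cY^2}.
\end{gather*}
The map $(t_1,t_2)\mapsto(-t_2,-t_1)$ preserves $\mathcal G$ and $\varphi$. Hence
$c_*$ and the cosine part of the exponential contribute nothing. For the sine
part, Lemma \ref{circle} gives
\[
\sin\tfrac12(\Theta(t_1)+\Theta(t_2))=\tfrac12\Theta'(0)(t_1+t_2)+O((\omega Y/\kappa)^3),
\]
which is trivially true also if some $|t_i|>c\kappa\rho$. Furthermore
$\mathcal G$ differs from $\exp(-\frac12\sum_i(b_i\theta_i^2+r't_i^2))$ by at most
$C\kappa e^{-cY^2}$. Under this Gaussian weight, $t_1+t_2$ and $t_1-t_2$ are
independent. Integrating, we obtain
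\[
\Lambda_{11}=\frac{\mathcal N\,\Theta'(0)}{4\pi^2r'^2\sqrt{b_1b_2}}
\Bigl[\exp\Bigl(-\frac{B_1^2}{2b_1}-\frac{B_2^2}{2b_2}-\frac{\psi^2}{r'}\Bigr)
+O\bigl(\kappa(1+\rho\ell)\bigr)\Bigr].
\]
We have $(1-R^{-2\ell})(1+\rho\ell)\asymp\rho\ell$ and
$\rho^4\Omega^{-3}=\rho^{-2}r^{-3}$, so the error term absorbs the right side of
(\ref{rem}). By the formula for $B_1-B_2$, the exponential is at most
$e^{-c(\tDe^2+\tps^2)}$. It is at least $c$ when $\ell=1$ and
$\tde,|\tDe|,|\tps|\le1$, and then it dominates the error. Finally
\[
E_1+E_2=2\alpha k-4r-\beta(\ell-1)+2\delta(\cosh\beta-1)+O(1+\alpha),
\]
and both claims follow.
\end{proof}

Let $g(z)=L-d(0,z)-d(z,w_N)\ge0$. If $L\le2N$, let $Z$ be the number of Poisson
points with $y-x\ge r$ that lie on every maximal path from 0 to $w_N$. If
$L>2N$, let $Z=0$.

\begin{lemma}\label{first}
We have
\[
\EE Z\ge\rho^{-3}e^{-F-C(1+\alpha^2)},\qquad
\int_{y-x\ge r}\EE e^{-2.1\alpha g(z)}\,dz\le\rho^{-5}e^{-F+C(1+\alpha^2)}.
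\]
\end{lemma}

\begin{proof}
A point added at $z$ lies on every maximal path exactly when $g(z)=0$. By the
Mecke formula,
\[
\EE Z\ge\sum_{k\in\cK}\int\sum_{m_1+m_2=k}\PP[L\le k,h_1=m_1,h_2=m_2]\,dz .
\]
The set $0\le\tde\le1$, $|\tDe|\le1$ lies inside the square, and for each $z$ in
it at least $\sqrt r$ values of $m_1$ have $|\tps|\le1$. So Lemma \ref{local},
(\ref{dz}) and (\ref{sumP}) give the first inequality.

For the second we start from the identity
\[
\EE e^{-2.1\alpha g(z)}=(1-e^{-2.1\alpha})\sum_{k\ge0}\EE[e^{-2.1\alpha(\ell-1)};\,L\le k].
\]
By the choice of $C_0$,
$(1-e^{-2.1\alpha})\sum_{k\notin\cK}\phi_ke^{2\alpha s}\le Ce^{T^2}$. Note that
$\sqrt r\rho^{-4}\le T^2\rho^{-5}$. Hence, by (\ref{cr1}) and (\ref{dz}), the
terms with $k\notin\cK$ contribute at most
$CT^2\rho^{-5}e^{-4N(\alpha-\rho)+T^2}\le\rho^{-5}e^{-F}$ to the integral.

Let $k\in\cK$. If $(z,h_1,h_2)$ is not central, then one of $\tde$, $\tDe^2$,
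$\alpha(\ell-1)$, $(\tps-\tDe)^2$ exceeds $C_1T/7$. Use (\ref{cr1}) in the first
three cases, and (\ref{cr2}) with $\eta=\pm c\sqrt{C_1T/r}$ in the last. This
bounds the non-central part of the $k$th term by $C\phi_ke^{4r-2\alpha k-cC_1T}$.
Taking the geometric mean with (\ref{cr1}), and using (\ref{opt}) and
$\Gamma\le CT$, we see that this part is at most
\[
\exp\bigl(-F+C(T+\alpha^2)-cC_1T-2\tde-\tDe^2/2\bigr).
\]
Since $\rho|\cK|\le CT^2$, these parts contribute at most
$\rho^{-5}e^{-F+C\alpha^2}$ if $C_1$ is large.

To the central parts we apply Lemma \ref{local}. The sum over $\ell$, with the
factor $1-e^{-2.1\alpha}$, gives at most $Ce^{C\alpha}\rho^{-2}$. The sum over
$\psi$ and the integral over $z$ are restricted to $\tDe^2+\tps^2\le C_1T$, so
they give at most $Cr\rho^{-4}(1+\kappa T)$. By (\ref{rel}),
$\kappa T\le C(1+\alpha)$. Now use (\ref{sumP}).
\end{proof}

\section{Proof of Theorem \ref{main}}

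For $0\prec u\prec v\prec w_N$ put $g(u,v)=L-d(0,u)-d(u,v)-d(v,w_N)\ge0$. The
\emph{strip} of $u,v$ is the region between the lines of slope $-1$ through $u$
and $v$.

\begin{lemma}\label{two}
Let $\sigma=(\tau-\varsigma,\tau+\varsigma)$ with $|\varsigma|<\tau$, and let
$\delta\in\mathbb R$. Let $\mathcal U$ be the set of $u$ such that $u$ and
$v=u+\sigma$ both lie in $(0,N)^2$ and both satisfy $y-x\ge r+\delta$.

{\rm(i)} For $u\in\mathcal U$,
$\EE e^{-2\alpha g(u,v)}\le\exp(-F+CT^2-2\alpha^3\tau-4\delta\sinh^2\alpha)$.

{\rm(ii)} There is a constant $\epsilon_1>0$ with the following property. Assume
that $(\tau/N+|\delta|/r)\cosh^2\alpha\le\epsilon_1$. Let $V_u\ge0$ depend only on
the points in the strip of $u,v$, with $\EE V_u^4\le1$. Then
\[
\int_{\mathcal U}\EE\bigl[V_ue^{-\frac94\alpha g(u,v)}\bigr]du\le
\rho^{-5}\exp\bigl(-F+C(1+\alpha^2)-\tfrac12\alpha^3\tau-(4\delta-|\delta|)\sinh^2\alpha\bigr).
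\]
\end{lemma}

\begin{proof}
(i) As in Lemma \ref{crude}, the square roots of the areas of the three
rectangles add up to at most $(N-\tau)\cosh\alpha-(r+\delta)\sinh\alpha+\tau$.
Separate $e^{-2\alpha L}$ from the other factors by the Harris inequality, and
apply (\ref{lower}), (\ref{upper}) and $4\sinh\alpha(\cosh\alpha-1)\ge2\alpha^3$.

(ii) Delete the strip and translate everything above it by $-\sigma$. The result
is a Poisson process, independent of the points in the strip. Let $L'$ be its
maximal length from 0 to $w_N-\sigma$, and let $g'(u)=L'-d(0,u)-d(v,w_N)$. Choose
a maximal path of the new process, join its points by segments, and let $p$ be the
point where it crosses the cut. Then $L\ge L'+d(p,p+\sigma)$, so
\[
g(u,v)\ge g'(u)+d(p,p+\sigma)-d(u,v).
\]
Condition on the new process, which fixes $p$. Let $\theta\le\tau$ be the square
root of the area spanned by $\sigma$. The H\"older and Harris inequalities, with
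(\ref{lower}) and (\ref{upper}), give
\begin{align}
\EE\bigl[V_ue^{-\frac94\alpha g(u,v)}\bigr]
&\le\EE e^{-\frac94\alpha g'(u)}\,\bigl(\EE e^{3\alpha d_\theta}\,\EE e^{-3\alpha d_\theta}\bigr)^{3/4}\notag\\
&\le\EE e^{-\frac94\alpha g'(u)}\exp\bigl(3\tau(\sinh\tfrac{3\alpha}2-\tfrac{3\alpha}2)+C+C(\alpha^3\tau)^{1/2}\bigr).\label{hold}
\end{align}

Let $N'=((N-\tau)^2-\varsigma^2)^{1/2}\in[N-2\tau,N-\tau]$. The area preserving
diagonal map that sends $w_N-\sigma$ to $w_{N'}$ sends $u=(x,y)$ to a point
$(x',y')$ with
\[
y'-x'=\frac{N-\tau}{N'}\Bigl(y-x+2\varsigma\,\frac{x+y}{2(N-\tau)}\Bigr)\ge r+\delta,
\]
because the bracket lies between the values of $y-x$ at $u$ and at $v$. We apply
Lemma \ref{first} with $(N',r+\delta)$ in place of $(N,r)$. Between these two
pairs, $\alpha$ varies by at most $C\epsilon_1\rho$, and $\kappa$ by a factor
less than 2, which we allow for by halving $\kappa_0$. Thus
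\[
\int_{\mathcal U}\EE e^{-\frac94\alpha g'(u)}du\le\rho^{-5}e^{-F(N',r+\delta)+C(1+\alpha^2)}.
\]
Put $J=2\sinh2\alpha-4\alpha\ge\frac83\alpha^3$. Differentiation gives
$\partial_NF=-J(1+O(\kappa^2))$ and $\partial_rF=4\sinh^2\alpha\,(1+O(\kappa^2))$.
So, for small $\epsilon_1$,
\[
F(N',r+\delta)\ge F+0.9J\tau+(4\delta-|\delta|)\sinh^2\alpha .
\]
Comparing Taylor coefficients, $3(\sinh\frac{3\alpha}2-\frac{3\alpha}2)\le0.64J$.
Since $0.26J>\frac23\alpha^3$, the claim follows from (\ref{hold}).
\end{proof}

Let $\cE$ be the event that some maximal path from 0 to $w_N$ has a point with
$y-x\ge r$.

\begin{lemma}\label{second}
$\EE[(1+\rho^3Z)^2;\,\cE]\le e^{-F+C(1+\alpha^2)}$.
\end{lemma}

\begin{proof}
Let $\rho_0$ be a small constant, chosen below.

\emph{The case $\rho\ge\rho_0$.} A point added at $z$ lies on a maximal path only
if $g(z)\le1$. By the Mecke formula and Lemma \ref{first}, $\PP[\cE]$ and $\EE Z$
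are at most $e^{-F+C(1+\alpha^2)}$. If $\alpha^2\ge\log N$ we are done, since
$Z\le2N$. Otherwise we use
$\EE Z(Z-1)\le2\iint\PP[g(u,v)\le2]\,du\,dv$, where the integral is over
$u\prec v$ in the region $y-x\ge r$. Apply Lemma \ref{two} with $\delta=0$, using
part (ii) for $\tau\le N^{3/4}$ and part (i) for larger $\tau$, and integrate over
$\sigma$.

\emph{The case $\rho<\rho_0$.} We use the time $t=\rho^3(x+y)/2$ and the level
$\xi=\rho^2(y-x)/2$ as coordinates, so that $dt\,d\xi=\frac12\rho^5dx\,dy$. Then
$w_N=(\Omega,0)$, the line $y-x=r$ is $\xi=\Omega/2$, and $F\le\frac32\Omega$. We
join the points of a path by segments and view it as a function $\xi(t)$. Put
$\bar d(p,q)=\rho\,d(p,q)-2\rho^{-2}(t_q-t_p)$.

Let $M$ be a large constant, and let $\rho_0$ be small depending on $M$. For
$n\ge1$, the estimates (\ref{TF}) and (\ref{PG}) and the invariances of the
process give the following, with $c,C$ independent of $M$.
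\begin{itemize}
\item[(a)] Let $n\le t_q-t_p\le6n$ and $|\xi_q-\xi_p|\le2Mn$. Except with
probability $Ce^{-c\lambda^3n}$, all maximal paths from $p$ to $q$ stay within
$\lambda n$ of the segment $pq$.
\item[(b)] Fix a level $\xi_0$ and two times at distance $n$ or $2n$. Except with
probability $Ce^{-cM^3n}$, we have
$|\bar d(p,q)+(\xi_q-\xi_p)^2/(t_q-t_p)|\le M^2n$ for all $p,q$ at these times
with levels within $Mn$ of $\xi_0$.
\end{itemize}
As in \cite{BSS} and \cite{HS}, we combine these with the ordering of maximal
paths, which follows by exchanging the parts between two crossings.
\begin{itemize}
\item[(c)] If a maximal path passes weakly below $p$ and $q$, where $p\prec q$,
then each of its points between the times $t_p$ and $t_q$ lies weakly below some
maximal path from $p$ to $q$.
\end{itemize}
Call an event \emph{negligible} if its probability is at most $Ce^{-F-c\Omega}$.
Since $\rho^3Z\le2\Omega$, such events can be discarded, even after integration
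over a parameter set of volume $O(\Omega^4)$.

On $\cE$ choose a maximal path $\pi$ that reaches level $\Omega/2$. By (a), there
is a constant $M_0$ such that it is negligible that $\pi$ rises above
$M_0\Omega$. Apply (c) and (a) with $p=0$ and
$q=(8M_0\epsilon_0\Omega,M_0\Omega)$, and symmetrically at the other end. For a
small constant $\epsilon_0$, this shows that it is negligible that $\pi$ has a
point at level $\Omega/4$ or more within time $\epsilon_0\Omega$ of an end. Both
$M_0$ and $\epsilon_0$ are chosen before $M$. We discard these events.

Let $\epsilon=1/80$. Let $u^*$ and $v^*$ be points of $\pi$ that maximize
$\xi-\epsilon t$ and $\xi+\epsilon t$ respectively. Then $u^*$ is not later than
$v^*$, the highest point of $\pi$ lies between them, and both have level at least
$\Omega/4$. For points $a,b$ let $\cE_{a,b}$ be the event that $\cE$ occurs and
\[
u^*\in[t_a,t_a+1]\times[\xi_a-1,\xi_a],\qquad v^*\in[t_b-1,t_b]\times[\xi_b-1,\xi_b].
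\]
Then $1_\cE=\iint1_{\cE_{a,b}}\,da\,db$, and the remaining pairs $(a,b)$ have
volume $O(\Omega^4)$. Put $m=t_b-t_a$ and
$l=\lfloor\min(\xi_a,\xi_b)-\Omega/2+\epsilon m\rfloor$. By the choice of $u^*$
and $v^*$, the event $\cE_{a,b}$ is empty unless $m\ge0$, $l\ge0$ and
$|\xi_a-\xi_b|\le\epsilon m+1$. On $\cE_{a,b}$, all points of $\pi$ with
$\xi\ge\Omega/2$ have times in
\begin{equation}\label{times}
[\,t_a-(l+2)/\epsilon,\ t_b+(l+2)/\epsilon\,].
\end{equation}

Let $n$ run over the powers of 2 from 1 to $\bar n$, the largest one below
$M^{-5/2}\Omega$. Put $a_n=(t_a-2n,\xi_a)$ and $b_n=(t_b+2n,\xi_b)$. Let $G_n$ be
the event that the following hold, together with their time reversed versions
at $b$:
\begin{itemize}
\item the conclusion of (a) with $\lambda=M/6$, $q=(t_a+3n,\xi_a+n)$ and
$p=(t_a-jn,\xi_a-Mn)$, for $j=1$ and $j=3$;
\item the conclusion of (b) with $\xi_0=\xi_a$, for any two of the times
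$t_a-3n$, $t_a-2n$, $t_a-n$.
\end{itemize}
Then $\PP[G_n^c]\le Ce^{-cM^3n}$, so $G_{\bar n}^c$ is negligible for large $M$.
Note that $G_{n/2}$ depends only on the points in the strip of $a_n,b_n$.

Suppose that $\cE_{a,b}\cap G_n$ occurs. By the choice of $u^*$, the path $\pi$
passes below $q$ and is below level $\xi_a$ before time $t_a$. It cannot pass
below either point $p$. Indeed, by (c), $u^*$ would then have level at most
$\xi_a-Mn/3+n+Mn/6<\xi_a-1$. So the positions $p_3,p_1$ of $\pi$ at the times
$t_a-3n$, $t_a-n$ have levels within $Mn$ of $\xi_a$. Hence
\[
\bar d(p_3,a_n)+\bar d(a_n,p_1)\ge-4M^2n,\qquad\bar d(p_3,p_1)\le M^2n,
\]
and similarly at $b$. Rerouting $\pi$ through $a_n$ and $b_n$ gives
\begin{equation}\label{reroute}
g(a_n,b_n)\le10M^2n/\rho .
\end{equation}
We also see that $\pi$ has at most $5n\rho^{-3}$ points in each of the time
intervals $[t_a-3n,t_a-n]$ and $[t_b+n,t_b+3n]$, and at most $d(a_n,b_n)$ points
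between them.

We apply Lemma \ref{two} to $u=a_n$, $v=b_n$, with $\tau=(m+4n)\rho^{-3}$ and
$\delta=2(l-\epsilon m)\rho^{-2}$. By part (i) and (\ref{reroute}),
\[
\PP[\cE_{a,b}\cap G_{\bar n}]\le\exp\bigl(-F+C\Omega^{1/2}+40M^{-1/2}\Omega-m-l\bigr).
\]
For large $M$ this is negligible if $m+l\ge\epsilon_1\Omega/10$.

For the other pairs $(a,b)$, part (ii) applies for every $n\le\bar n$. On
$G_{\bar n}$, let $n$ be the least scale such that $G_n,G_{2n},\dots,G_{\bar n}$
all occur. Covering (\ref{times}) by the time intervals above, we get
\[
1+\rho^3Z\le C_M\bigl(n+l+\rho^3d(a_n,b_n)\bigr).
\]
(If $(l+2)/\epsilon>\bar n$, this follows from $\rho^3Z\le2\Omega$ instead.) Let
$V$ be the square of the right side, multiplied by the indicator of $G_{n/2}^c$
if $n>1$. For a given value of $n$ it depends only on the strip of $a_n,b_n$. By
(\ref{upper}) and the Cauchy--Schwarz inequality,
$(\EE V^4)^{1/4}\le C_M(m+n+l)^2e^{-cM^3n}$, with $c$ independent of $M$. Fix $n$,
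$l$ and $b-a$, and integrate over $a$. By (\ref{reroute}) and Lemma \ref{two}(ii),
the contribution to $\EE[(1+\rho^3Z)^2;\cE]$ is at most
\[
C_M(m+n+l)^2\exp\bigl(-F+45M^2n-cM^3n-m/4-6l\bigr).
\]
For large $M$, the sum over $n$ and $l$ and the integral over
$|\xi_b-\xi_a|\le\epsilon m+1$, $m\ge0$, give at most $Ce^{-F}$.
\end{proof}

We can now finish the proof. If $\kappa\le\kappa_0$, then by symmetry in the
diagonal, the Cauchy--Schwarz inequality, and Lemmas \ref{first} and \ref{second},
\[
e^{-F-C(1+\alpha^2)}\le\frac{(\EE Z)^2}{\EE Z^2}\le\PP[Z\ge1]\le\PP[D_N^-\ge r]
\le\PP[D_N^+\ge r]\le2\PP[\cE]\le e^{-F+C(1+\alpha^2)}.
\]
If $\kappa>\kappa_0$, then either $N\le C(1+\alpha)$, or $N$ is large and
$r\le CN^{2/3}$. In both cases $F=O(1+\alpha^2)$, so only the lower bound needs
proof. In the first case, the square contains exactly one point, and this point
has $y-x\ge r$, with probability
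$\frac12(N-r)^2e^{-N^2}\ge\frac12e^{-4\alpha-N^2}$. In the second case,
$\PP[D_N^-\ge r]\ge\PP[D_N^-\ge C'N^{2/3}]\ge c$, where $C'\ge C$ is so large that
$\kappa\le\kappa_0$ at $r=C'N^{2/3}$. This proves Theorem \ref{main}.

\end{document}
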